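\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lx}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{\Large\bf Sharp Regularity Threshold for Global Existence\\
and Blow-up of Small Solutions to a\\
Quasi-linear Dissipative Plate Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quasi-linear plate equation with rotational inertia and
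frictional damping in the plane. Its dissipation is of the regularity-loss
type, and global solutions have been known only for small data that are much
smoother than the local theory requires. We show that extra smoothness is
really needed, and we find how much. If the linearized plate is isotropic,
data that are small in $(H^{s+1}\cap L^1)\times(H^s\cap L^1)$ with $s>4$ give
global solutions with the optimal decay rates. For every $s<4$ and a genuinely
nonlinear bending law, there are compactly supported smooth data, arbitrarily
small in the same norm, whose solutions blow up in finite time, although the
problem is locally well posed for $s>3$. The blow-up is caused by a resonance:
a small, weakly damped wave travels with a characteristic and compresses a
much shorter pulse until the pulse breaks.
\end{abstract}

\section{Introduction}

This paper deals with the initial value problem for the quasi-linear
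dissipative plate equation in $\R^2$:
\begin{gather}
u_{tt}-\Delta u_{tt}+\sum_{i,j=1}^2b^{ij}(\p_x^2u)_{x_ix_j}+u_t=0,\label{eq}\\
u(0,x)=u_0(x),\qquad u_t(0,x)=u_1(x).\label{ic}
\end{gather}
The unknown $u$ is the deflection of the plate. The terms $-\Delta u_{tt}$ and
$u_t$ model rotational inertia and friction. The $b^{ij}$ are smooth functions
of a symmetric matrix $V$ and vanish at $V=O$. Writing
$b^{ij}_{kl}=\p b^{ij}/\p V_{kl}$, we assume:
\begin{enumerate}
\item[{[A1]}] $b^{ij}=\p\phi/\p V_{ij}$ for a smooth potential $\phi(V)$.
\item[{[A2]}] $\sum b^{ij}_{kl}(O)\xi_i\xi_j\xi_k\xi_l=|\xi|^4$ for $\xi\in\R^2$.
\end{enumerate}
These are the conditions of Liu and Kawashima \cite{LK1} for a plate that is
isotropic at the linear level. The linearized equation is
\begin{equation}\label{lin}
u_{tt}-\Delta u_{tt}+\Delta^2u+u_t=0.
\end{equation}
The basic example is $b^{ij}(V)=b({\rm tr}\,V)\delta_{ij}$, that is,
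\begin{equation}\label{model}
u_{tt}-\Delta u_{tt}+\Delta b(\Delta u)+u_t=0.
\end{equation}
This form of the bending law is common in the theory of thermoelastic plates
\cite{LPW,RU}. For the blow-up result we assume:
\begin{enumerate}
\item[{[B]}] $b$ is smooth and convex, $b(0)=0$, $b'(0)=1$, $b''(0)>0$, and
$b'$ is bounded above and below by positive constants.
\end{enumerate}
An example is $b(v)=v+\frac12(\sqrt{1+v^2}-1)$.

Da Luz and Char\~ao \cite{CL} and Sugitani and Kawashima \cite{SK} studied
\eqref{lin} and its semi-linear perturbations. A wave of large frequency $\la$
is damped only at the rate $\la^{-2}$, so that time decay has to be paid for
with derivatives. This is the decay structure of the regularity-loss type,
which is also found in \cite{HK,IK}. Fukushima, Ikehata and Michihisa
\cite{FIM} described the linear asymptotic profiles for data of high and low
regularity. For \eqref{eq}, Liu and Kawashima \cite{LK1} proved global
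existence and optimal decay in dimensions $n\ge2$ for data that are small in
$(H^{s+1}\cap L^1)\times(H^s\cap L^1)$, and they included $n=1$ in \cite{LK2}.
For $n=2$ the theorem of \cite{LK1} requires $s\ge8$, and the authors remarked
that this assumption might be technical.

Results for related systems suggest that no extra regularity is needed. For
balance laws with the standard dissipative structure, small solutions are
global in the critical space of the local theory \cite{XK}. Xu, Mori and
Kawashima \cite{XMK} proved the same for the Timoshenko system with unequal
wave speeds, although that system is of the regularity-loss type. B\"arlin
\cite{Ba} proved blow-up for one-dimensional systems with general sources, but
for data that are not small in $C^1$. We know of no earlier blow-up result for
small solutions of \eqref{eq}.

Our purpose is to find the exact threshold. Local well-posedness holds for
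$s>3$. We prove that small solutions are global if $s>4$ and can blow up if
$s<4$. Thus the loss of regularity obstructs existence itself, and not only
decay.

The index $4$ has a simple explanation. Apart from the damping, the dispersion
relation of \eqref{lin} is
\begin{equation}\label{om}
\omega(\xi)^2=\frac{|\xi|^4}{1+|\xi|^2}=|\xi|^2-1+\frac1{1+|\xi|^2}.
\end{equation}
Hence the pattern $\Delta u=-a\sin\la(x_1-t)\cos x_2$ moves at the speed $1$
of the characteristics. A packet of this form and of size $\la^{-1}\times\la$
keeps a characteristic on a slope of size $a\la$ for a time of order $\la^2$.
It therefore compresses much shorter waves by a factor $\exp(ca\la^3)$. The
number $a\la^3$ is the size of the packet in the norm $\|u\|_{H^5}$, which
corresponds to $s=4$. To turn this into a proof, we must keep the short wave
from focusing or spreading sideways, and we must prove that it breaks although
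the equation has no finite speed of propagation.

Several of our tools are known. Compression along one characteristic is behind
Lindblad's counterexamples to local existence \cite{Li}. We use weakly
nonlinear geometric optics for pulses \cite{HuK,AR}, approximate solutions of
high order in the manner of Grenier \cite{Gr}, the relative energy of Dafermos
\cite{Da}, and the idea of Sideris \cite{Si} of testing the equation behind a
wave front. For global existence we combine local smoothing with Strichartz
estimates as in Rodnianski and Schlag \cite{RS}, and we use frequency-dependent
time intervals as in Bahouri and Chemin \cite{BC}.

The paper is organized as follows. Section 2 states the results. Section 3
contains energy and space-time estimates, which give global existence in
Section 4. We construct the resonant wave in Section 5, follow the pulse in
Section 6, and prove the blow-up in Section 7.

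We use the following notation. We put $\jb{\xi}=(1+|\xi|^2)^{1/2}$,
$K=(1-\Delta)^{-1}$, $\p_j=\p_{x_j}$ and $\p=(\p_t,\nabla)$. The symbol
$\p_x^k$ stands for all $x$-derivatives of order $k$, and $\|\cdot\|$ is the
norm of $L^2(\R^2)$. We fix a radial Littlewood--Paley decomposition
$1=P_0+\sum_{\la=2,4,\dots}P_\la$, where $P_0$ lives in $|\xi|\le2$, and write
$f_\la=P_\la f$. Positive constants are denoted by $C$ or $c$, and $[\,\cdot\,]$
is the integer part.

\section{Main theorems}

For a real number $s$ we measure the data by
$$E_1=\|u_0\|_{H^{s+1}}+\|u_1\|_{H^s}+\|(u_0,u_1)\|_{L^1}.$$

\begin{thm}[Global existence and optimal decay]\label{T1}
Assume {\rm[A1]} and {\rm[A2]}, and let $s>4$. There is $\delta_0>0$ such that
if $E_1\le\delta_0$, then \eqref{eq}, \eqref{ic} has a unique solution
$u\in C^0([0,\infty);H^{s+1})\cap C^1([0,\infty);H^s)$. It satisfies
\begin{gather*}
\|u(t)\|_{H^{s+1}}+\|u_t(t)\|_{H^s}
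+\int_0^\infty\|(\p_x^2u_t,\p_x^3u)(t')\|_{L^\infty}dt'\le CE_1,\\
\|\p_x^ku(t)\|\le CE_1(1+t)^{-\frac14-\frac k4},\qquad 0\le k\le3.
\end{gather*}
\end{thm}

\begin{thm}[Blow-up of small solutions]\label{T2}
Assume {\rm[B]}, and let $s<4$. For every $\varepsilon>0$ there are
$u_0,u_1\in C_c^\infty(\R^2)$ with $E_1\le\varepsilon$ such that the smooth
solution of \eqref{model}, \eqref{ic} has a finite life span $T^*$, and
$$\int_0^{T^*}\|(\p_x^2u_t,\p_x^3u)(t)\|_{L^\infty}dt=\infty.$$
\end{thm}

\noindent{\bf Remark.}
Let $b$ be any smooth law with $b(0)=0$, $b'(0)=1$ and $b''(0)\ne0$. After a
possible change of the sign of $u$, it agrees near $0$ with a law satisfying
[B]. So the solutions with the above data either blow up or leave a fixed
neighborhood of $\Delta u=0$. Hence for every such law the conclusion of
Theorem \ref{T1} fails when $3<s<4$. We do not decide the endpoint $s=4$, and
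we do not treat other dimensions or anisotropic linearizations.

\medskip
We use the standard local theory in the following form.

\begin{prop}[Local existence]\label{loc}
Let $s>3$ and $(u_0,u_1)\in H^{s+1}\times H^s$. Assume either {\rm[A1]},
{\rm[A2]} and that $\|\p_x^2u_0\|_{L^\infty}$ is small, or that the equation is
\eqref{model} with {\rm[B]}. Then there is a unique local solution in
$C^0H^{s+1}\cap C^1H^s$. It continues, with any higher Sobolev regularity of
the data, as long as $\int\|(\p_x^2u_t,\p_x^3u)\|_{L^\infty}dt$ is finite and,
in the first case, $\|\p_x^2u\|_{L^\infty}$ stays small.
\end{prop}

For integer $s$ see \cite[Theorem 2.2]{LK1}. The usual iteration, with the
commutator estimate \eqref{comm} below, gives real $s$ and the continuation
criterion. In particular, the data of Theorem \ref{T2} have no global solution
in $C^0H^{s'+1}\cap C^1H^{s'}$ for any $s'>3$.

\section{Energy and space-time estimates}

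Put $V=\p_x^2u$, $U=(V,\nabla u_t,u_t)$ and
$h(t)=\|(\nabla V,V_t)(t)\|_{L^\infty}$. Let $B(V)\nabla V$ be the vector with
components $\sum_{ikl}b^{ij}_{kl}(V)\p_iV_{kl}$. For $\la\ge2$ we have
\begin{equation}\label{eql}
(1-\Delta)u_{\la,tt}+{\rm div}\,(B(V)\nabla V_\la+r_\la)+u_{\la,t}=0,
\qquad r_\la=[P_\la,B(V)]\nabla V.
\end{equation}
If $\|V\|_{L^\infty}$ is bounded and $\sigma>0$, then
\begin{equation}\label{comm}
\|r_\la\|\le Ch\la^{-1}\|\nabla V\|,\qquad
\sum_\la\la^{2\sigma}\|r_\la\|^2\le Ch^2\|V\|_{H^\sigma}^2.
\end{equation}
The first bound follows from the mean value theorem. The second is the
commutator estimate \cite[Lemma 2.100]{BCD}, combined with
$\|B(V)-B(O)\|_{H^\sigma}\le C\|V\|_{H^\sigma}$.

\begin{lem}\label{en}
Suppose that $\|V\|_{L^\infty}$ is small and $\int h\,dt\le1$ on the interval
of existence. Then for $t_1\le t$,
$$\|U_\la(t)\|\le Ce^{-c(t-t_1)/\la^2}\|U_\la(t_1)\|
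+C\int_{t_1}^te^{-c(t-t')/\la^2}\|r_\la(t')\|\,dt'.$$
\end{lem}

\begin{proof}
The quantity $q_\la=\sum\int b^{ij}_{kl}(V)V_{\la,ij}V_{\la,kl}\,dx$ is
equivalent to $\|V_\la\|^2$. Put $e_\la=(h\|U_\la\|+\|r_\la\|)\|U_\la\|$.
Multiplying \eqref{eql} by $u_{\la,t}$ and by $u_\la$, and using [A1], we get
\begin{gather*}
\tfrac12\tfrac d{dt}(\|u_{\la,t}\|_{H^1}^2+q_\la)+\|u_{\la,t}\|^2\le Ce_\la,\\
\tfrac d{dt}\big\{((1-\Delta)u_{\la,t},u_\la)_{L^2}+\tfrac12\|u_\la\|^2\big\}
+q_\la\le\|u_{\la,t}\|_{H^1}^2+Ce_\la.
\end{gather*}
Add a small multiple of $\la^{-2}$ times the second inequality to the first.
This gives a functional $\cE$, equivalent to $\|U_\la\|^2$, with
$\cE'+c\la^{-2}\cE\le Ce_\la$. Gronwall's inequality finishes the proof.
\end{proof}

Next we recover the dispersion. Divide $\R^2$ into squares $Q$ of side
$R\ge1$. For a time interval $I$ put
$$\|f\|_X=\sup_Q\|f\|_{L^2(I\times Q)},\qquad
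\|f\|_{X'}=\sum_Q\|f\|_{L^2(I\times Q)}.$$
We call $m(D)$ a multiplier at frequency $\la$ if $m$ is supported in
$\la/4\le|\xi|\le4\la$ and $|\p_\xi^\beta m|\le C_\beta\la^{-|\beta|}$. Such an
operator is bounded on $L^p$, $X$ and $X'$.

\begin{lem}\label{str}
Let $I=[t_1,t_2]$, $|I|\le\la^2$ and $2<q\le4$. Let $z$ have frequencies in
$\la/4\le|\xi|\le4\la$ and solve $z_t+i\omega(D)z=f_1+m(D)f_2$, where $m(D)$ is
a multiplier at frequency $\la$. Then
$$\la^{-\frac12-\frac1q}\|z\|_{L^q(I;L^\infty)}+R^{-\frac12}\|z\|_X
\le C\big(\|z(t_1)\|+\|f_1\|_{L^1(I;L^2)}+R^{\frac12}\|f_2\|_{X'}\big).$$
\end{lem}

\begin{proof}
For bounded $\la$ this follows from Bernstein's inequality, so let $\la$ be
large. With a radial cutoff $\chi$ to an annulus, the kernel of
$e^{-it\omega(D)}\chi(D/\la)$ is
$$k(t,x)=\frac1{2\pi}\int e^{-it\omega(r)}J_0(r|x|)\chi(r/\la)\,r\,dr.$$
Here $J_0(y)=\sum_\pm e^{\pm iy}a_\pm(y)$ with
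$|a_\pm^{(l)}(y)|\le C\jb y^{-1/2-l}$. For large $r$ we have
$\omega'=1+O(r^{-2})$, $|\omega''|\ge cr^{-3}$, and $\omega^{(l)}=O(r^{-1-l})$
for $l\ge2$. Van der Corput's lemma for $|x|\ge|t|/2$, and integration by parts
otherwise, give
$$|k|\le C\la^2(1+\la|t|)^{-\frac12}(1+|t|/\la)^{-\frac12}
\le C\la^{1+\frac2q}|t|^{-\frac2q}.$$
The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality yield the
$L^qL^\infty$ bound for free waves.

Let $|t|\le\la^2$ and let $d=\big||x|-|t|\big|$ exceed a large constant.
Integration by parts gives $|k|\le C\la^2(\la d)^{-6}$, so that
$\int_{d\ge D}|k|\,dx\le CD^{-2}$. Together with the trivial $L^2$ bound, this
shows that
$$\|1_Qe^{-it\omega(D)}\chi(D/\la)1_{Q'}\|_{L^2\to L^2}
\le C\jb{(|t|-{\rm dist}(Q,Q'))/R}^{-2}.$$
The time integral of the right side is $O(R)$. By Young's inequality, both the
retarded and the full Duhamel operator map $X'$ to $X$ with norm $O(R)$. By
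$TT^*$, free waves map $L^2$ to $X$ with norm $O(R^{1/2})$.

Minkowski's inequality now treats $f_1$. It remains to bound the contribution
of $f_2$ in $L^qL^\infty$. For the full Duhamel operator, compose the Strichartz
bound with the dual of the $X$ bound. The Christ--Kiselev lemma \cite{CK} says
that the retarded part of an operator from $L^2_t$ to $L^q_t$, $q>2$, obeys the
same bound. We apply it to each $1_{Q'}f_2$ and sum.
\end{proof}

Finally, let $G(t)$ be the solution of \eqref{lin} with data $(0,\delta_{x=0})$.
The linear solution is $u^L=G*(u_1+Ku_0)+G_t*u_0$. Near $\xi=0$ the
characteristic roots are smooth, and equal $-|\xi|^4(1+O(|\xi|^2))$ and
$-1+O(|\xi|^2)$. Therefore
$|\p_\xi^\beta\p_t^l\hat G|\le C\jb t^{|\beta|/4-l}e^{-ct|\xi|^4}$ for
$|\xi|\le2$, and
\begin{equation}\label{low}
|\p_x^k\p_t^lP_0G(t,x)|\le
C\jb t^{-\frac12-\frac k4-l}\jb{x/\jb t^{1/4}}^{-4}.
\end{equation}
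The same bound holds for $KP_0G$. For $|\xi|\ge1$ and $l\le1$ the explicit
formula gives
\begin{equation}\label{high}
|\p_\xi^\beta\p_t^l\hat G|\le C\jb t^{|\beta|}e^{-ct/|\xi|^2}.
\end{equation}

\section{Proof of Theorem \ref{T1}}

Put $\sigma=\min\{s-1,\frac72\}$, $\nu=\frac{\sigma-3}2$ and
$\theta=\frac\nu{\sigma-1}$. Let $V^L=P_0\p_x^2u^L$. Let $I_1=[0,2]$ and
$I_T=[T,2T]$ for $T=2,4,\dots$, always intersected with a compact interval of
existence. On that interval define
\begin{align*}
Y={}&\sup_t\Big\{\|u\|_{H^{s+1}}+\|u_t\|_{H^s}
+\sum_{k=0}^3\jb t^{\frac{k+1}4}\|\p_x^ku\|\Big\}\\
&+\sup_T\int_{I_T}\big(T^\theta h+T^{\frac12}\|V-V^L\|_{L^\infty}\big)dt.
\end{align*}
In particular $\int h\,dt\le CY$. The theorem follows from Proposition
\ref{loc}, a continuity argument, and the next estimate.

\begin{prop}[A priori estimate]
If $E_1$ and $Y$ are small, then $Y\le C\Theta$, where $\Theta=E_1+Y^2$.
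\end{prop}

\begin{proof}
{\bf Low frequencies.} Let $g(V)$ be the nonlinear part of $(b^{ij}(V))$. Then
$\|g(V)\|_{L^1}\le CY^2\jb t^{-3/2}$ and
$$u-u^L=-\int_0^tG(t-t')*K\p_x^2g(V)(t')\,dt'.$$
By \eqref{low},
\begin{gather*}
\|P_0u_t\|\le C\Theta,\qquad
\|\p_x^kP_0u\|\le C\Theta\jb t^{-\frac{k+1}4}\quad(k\le3),\\
\|P_0V-V^L\|_{L^\infty}\le CY^2\jb t^{-\frac32},\qquad
\|\p P_0V\|_{L^\infty}\le C\Theta\jb t^{-\frac54}.
\end{gather*}
So the low frequencies contribute at most $C\Theta$ to $Y$. For squares of side
$R=T^{1/4}$, \eqref{low} also gives
\begin{equation}\label{VL}
\sum_Q\|V^L\|_{L^\infty(I_T\times Q)}\le CE_1T^{-1}.
\end{equation}

{\bf Energy at high frequencies.} Lemma \ref{en} and \eqref{comm} give
$$\sum_\la\la^{2(s-1)}\|U_\la(t)\|^2\le C\Theta^2.$$
Put $m_\la(t)=\min\{\la^{-1}\jb t^{-1},\la^{-\sigma}\}$. By \eqref{comm},
$\|r_\la\|\le CYh\,m_\la$. Splitting the integral in Lemma \ref{en} at $t/2$,
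we obtain
\begin{equation}\label{Ul}
\|U_\la(t)\|\le C\Theta\big(\la^{-\sigma}e^{-ct/\la^2}
+\jb t^{-\theta}m_\la(t)\big)\le C\Theta\,m_\la(t).
\end{equation}
The middle expression gives $\sum_\la\la\|U_\la\|\le C\Theta\jb t^{-1}$. This
bounds the first line in the definition of $Y$.

{\bf Space-time norms at high frequencies.} We claim that
\begin{equation}\label{claim}
\int_{I_T}\|U_\la\|_{L^\infty}dt\le C\Theta\,\la^{2+\nu}m_\la(T).
\end{equation}
Put $z=\jb D(u_{\la,t}-i\omega(D)u_\la)$. Then $\|z\|$ is equivalent to
$\|U_\la\|$, and $U_\la$ is obtained from $z$ and $\bar z$ by multipliers at
frequency $\la$. By \eqref{eql},
$$z_t+i\omega(D)z=-\jb D^{-1}\big\{u_{\la,t}
+{\rm div}\,\big((B(V)-B(O))\nabla V_\la+r_\la\big)\big\},$$
and we may insert a cutoff to frequency $\la$ on the right.

Suppose first that $\la\le T^{3/4}$. Let $I\subset I_T$ with $|I|\le\la^2$. Take
$f_2=(B(V^L)-B(O))\nabla V_\la$ and put the other terms into $f_1$. By
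\eqref{VL},
$$R^{1/2}\|f_2\|_{X'}\le CE_1\la T^{-3/4}\,R^{-1/2}\|z\|_X,$$
so this term is absorbed in Lemma \ref{str}. We also have
$\int_I\|V-V^L\|_{L^\infty}dt\le T^{-1/2}$. With $1/q=1/2-\nu$ we get
$$\|U_\la\|_{L^1(I;L^\infty)}\le C|I|^{\frac12+\nu}\la^{1-\nu}
\Big\{(1+\la T^{-\frac12})\sup_I\|U_\la\|+\int_I\|r_\la\|dt\Big\}.$$
If $\la^2\ge T$, take $I=I_T$. Then \eqref{Ul} gives \eqref{claim}. If
$\la^2<T$, divide $I_T$ into intervals $I$ of length $\la^2$. By Lemma
\ref{en},
$$\sum_I\sup_I\|U_\la\|\le C\|U_\la(T)\|+C\int_{I_T}\|r_\la\|dt
\le C\Theta\,m_\la(T),$$
and \eqref{claim} follows again.

Now suppose that $\la>T^{3/4}$. Divide $I_T$ into $\la$ equal intervals and use
Lemma \ref{str} on each with $q=4$ and $f_2=0$. Since
$\int_{I_T}\|V\|_{L^\infty}dt\le C$, the sum is at most
$$CT^{\frac34}\Big\{\la\sup_{I_T}\|U_\la\|+\int_{I_T}\|r_\la\|dt\Big\}
\le C\Theta\la^2m_\la(T).$$
This proves \eqref{claim}. Finally,
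$$\sum_\la\la^{2+\nu}m_\la(T)\le CT^{-\frac{\sigma-2-\nu}{\sigma-1}}
=CT^{-\frac12},\qquad\sum_\la\la^{3+\nu}m_\la(T)\le CT^{-\theta}.$$
These sums bound the second line in the definition of $Y$.
\end{proof}

\section{Resonant background wave}

From now on we consider \eqref{model} under [B]. We may assume $3<s<4$ and,
after multiplying $u$ by a constant, $b''(0)=2$. The function $v=\Delta u$
solves
\begin{equation}\label{veq}
v_{tt}+Kv_t+\omega(D)^2b(v)=0,\qquad\omega(D)^2=-\Delta-1+K.
\end{equation}
Fix $0<\delta<\min\{4-s,\frac1{10}\}$. For a large parameter $\la$ and a large
constant $P$, put
\begin{gather*}
\al=\la^{-2+\delta},\qquad a=\al/\la,\qquad N=\la^P,\\
T=\frac{4\log N}{5\al},\qquad N_t=Ne^{\al t},\qquad\text{so that } N_T=N^{9/5}.
\end{gather*}

We write $A\lx B$ if $A\le\la^CB$ for large $\la$, with an exponent $C$
\emph{independent of $P$}. The exponent may depend on the number of derivatives
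involved, and only a fixed number of derivatives will be used. We choose $P$
large at the end and then let $\la\to\infty$. Thus any negative power of $N$
defeats the losses hidden in $\lx$. The symbol $o(1)$ refers to $\la\to\infty$
with $P$ fixed. Note that $e^{o(1)\al T}=\la^{o(1)}$, and that
$t/\la^2=O(\la^{-\delta}\log\la)$ on $[0,T+1]$.

\begin{prop}\label{bg}
There is a real function $\bar u\in C^\infty([0,T+1];H^\infty)$, even in $x_2$,
with the following properties, where $\bar v=\Delta\bar u$ and
$\cs=\sqrt{b'(\bar v)}$.
\begin{enumerate}
\item[\rm(a)] The data of $\bar u$ at $t=0$ satisfy $E_1=o(1)$.
\item[\rm(b)] The residual
$\bar\cR=(1-\Delta)\bar u_{tt}+\Delta b(\bar v)+\bar u_t$ satisfies
$\|\bar\cR\|_{H^3}\le N^{-10}$.
\item[\rm(c)] We have $\bar v=O(a)$, $(\p_t+\p_1)\bar v=o(\al)$,
$\max\{|\nabla\bar v|,|\bar v_t|\}\le(1+o(1))\al$, and
$\|\p^\beta\bar v\|_{L^2\cap L^\infty}\le\la^{|\beta|}$.
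\item[\rm(d)] On the curve $x_2=0$, $\dot x_1=\cs(t,x_1,0)$, $x_1(0)=0$, we have
$$\p_1\cs=-(1+o(1))\al,\qquad\p_2^2\cs=o(\al^2).$$
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Linear waves.} On $e^{i(x\cdot\xi-\tau t)}$ the linear part of \eqref{veq}
has the symbol $\cP=-\tau^2-i\tau\jb\xi^{-2}+\omega^2$. For
$y\in[1,2]\times[-1,1]$ let $\xi=(\la y_1,1+y_2/\la)$, and write the root with
positive real part as $\tau=\xi_1+\la^{-2}\mu(y)$. By \eqref{om},
$$\mu(y)=\frac{y_2}{y_1}-\frac i{2y_1^2}+O(\la^{-1})\qquad\text{in }C^\infty.$$
Fix a smooth $\Pi\ge0$, supported in this rectangle, even in $y_2$, with
$\int\Pi=1$. With $r=t/\la^2$, the function
\begin{equation}\label{v1}
a\,{\rm Re}\int e^{i\la y_1(x_1-t)}\cos\big((1+\tfrac{y_2}\la)x_2\big)e^{-i\mu r}
\Big(\frac i{y_1}+\beta_0+i\beta_1y_1y_2\Big)\Pi(y)\,dy
\end{equation}
solves the linear equation. The real parameters
$\beta_0,\beta_1=O(\la^{-1+2\delta})$ will be chosen in the last step.

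Let $J$ be a large integer, depending on $P$. Take a Schwartz function
$\vartheta$ with spectrum in $[-1,1]$ and $\vartheta(r)=1+O(r^{J+1})$. Define
$v^{(1)}$ on $\R\times\R^2$ by replacing $e^{-i\mu r}$ in \eqref{v1} with
$\vartheta(r)\sum_{k\le J}(-i\mu r)^k/k!$. On $[0,T+1]$ this changes \eqref{v1}
and its derivatives by $O(\la^{C-\delta J/2})$ in $L^2\cap L^\infty$, with $C$
independent of $J$.

{\bf Correctors.} Let $\Sigma_m$ be the set of $(\tau,\xi)$ such that
$|\xi_1|\le2m\la$, $|\tau-\xi_1|\le m\la^{-2}$, and $|\xi_2-k|\le m/\la$ for
some integer $k\equiv m\pmod2$ with $|k|\le m$. Then
$\Sigma_m+\Sigma_{m'}\subset\Sigma_{m+m'}$, and $v^{(1)}$ has its space-time
spectrum in $\Sigma_1$. On $\Sigma_m$,
$${\rm Re}\,\cP=k^2-1+\jb\xi^{-2}+O(\la^{-1}).$$
Hence $|\cP|\ge c$ if $|k|\ge2$, or if $k=0$ and $|\xi|\ge1$, or if $|k|=1$ and
$|\xi_1|\le1$. If $|k|=1$ and $|\xi_1|\ge1$, then $|{\rm Im}\,\cP|\ge c/\la$. If
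$|\xi|\le1$, then $|\cP|\ge\omega^2/4$, as one sees by separating the cases
$|\tau|\le\omega^2/2$ and $|\tau|>\omega^2/2$. Therefore, on $\Sigma_m$,
\begin{equation}\label{div}
\frac{\omega^2}{|\cP|}\le C\la^2\quad(m\text{ even}),\qquad
\frac{\omega^2}{|\cP|}\le C\la^3,\quad\frac{|1-\xi_2^2|}{|\cP|}\le C
\quad(m\text{ odd}).
\end{equation}
Let $\sum_{j\ge2}g_jv^j$ be the Taylor series of $b(v)-v$. For $2\le m\le J$
define
$$F_m=\sum_{j\ge2}g_j\sum_{m_1+\dots+m_j=m}v^{(m_1)}\cdots v^{(m_j)},\qquad
v^{(m)}=-\cP^{-1}\omega^2F_m.$$
These functions are real, are even in $x_2$, and have spectrum in $\Sigma_m$.

We use the algebra norm
$\|f\|_*=\|\hat f\|_{L^1_{\tau,\xi}}+\la^{-1}\|f\|_{L^2_{t,x}}$. For spectrum in
$\Sigma_m$ it controls $\sup_t\|f(t)\|_{L^2\cap L^\infty}$, by Bernstein's
inequality in $\tau$. The derivatives $\p_1$, $\p_2$ and $\p_t+\p_1$ cost $\la$,
$1$ and $\la^{-2}$. We have $\|v^{(1)}\|_*\le Ca$. With
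$\epsilon=\la^2a=\la^{-1+\delta}$, induction and \eqref{div} give
$$\|F_m\|_*\le Ca^2\epsilon^{m-2}\la^{[(m-2)/2]},\qquad
\|v^{(m)}\|_*\le Ca\,\epsilon^{m-1}\la^{[(m-1)/2]}.$$
In particular,
\begin{equation}\label{sizes}
\|v^{(2)}\|_*\le C\al^2,\qquad\|v^{(3)}\|_*\le C\al^2\la^\delta,\qquad
\|v^{(m)}\|_*=o(\al^2)\quad(m\ge4).
\end{equation}
Put $u^{(1)}=\Delta^{-1}v^{(1)}$ and
$$u^{(m)}(t)=-\int_{-\infty}^tG(t-t')*K\Delta F_m(t')\,dt',\qquad
\bar u=\sum_{m\le J}u^{(m)}.$$
Then $\Delta u^{(m)}=v^{(m)}$.

{\bf Proof of (a), (b) and (c).} Property (c) follows from \eqref{v1} and
\eqref{sizes}. The residual comes from the modification of \eqref{v1}, the
Taylor remainder of $b$, and the products with $m_1+\dots+m_j>J$. Since
$\epsilon\la^{1/2}\le\la^{-\delta}$, it is $O(\la^{C-\delta J/2})$ in $H^3$.
This gives (b) for large $J$.

For (a), note that
$\|\bar v\|_{H^{s-1}}+\|\bar v_t\|_{H^{s-2}}\le Ca\la^{s-1}=o(1)$. So it
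suffices to estimate the $L^1$ norms, which also control the low frequencies in
$L^2$. For $u^{(1)}$ and $u_t^{(1)}$ they are $O(a)$. Each term of $F_m$ has at
least two factors, so $\|F_m\|_{L^1_{t,x}}\le C\la^2a^2$. Use \eqref{low},
\eqref{high} and
$\|f\|_{L^1}\le C\|\hat f\|^{1/2}\|\p_\xi^2\hat f\|^{1/2}$ on each dyadic
annulus. It follows that the kernels of $K\Delta G(t)$ and $K\Delta G_t(t)$, cut
off to $|\xi|\le C\la$, have $L^1$ norms $O(\la^3)$ uniformly in $t$. Thus
$\|(u^{(m)},u_t^{(m)})(0)\|_{L^1}\le C\la^5a^2=o(1)$.

{\bf Choice of $\beta_0,\beta_1$, and proof of (d).} Consider the points
$x=(t+X,0)$ with $0\le t\le T+1$ and $|X|\le\al\log^2\la$.

The part of \eqref{v1} that contains $i/y_1$ is $O(a/\la)=o(\al^2)$ at $X=0$,
because $\Pi$ is even in $y_2$. Its $x_1$-derivative is $-(1+O(r+\la|X|))\al$.
So this part equals $-\al X+o(\al^2)$. The other part of \eqref{v1} equals
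$$a\beta_0(1+\gamma_0r)+a\beta_1\gamma_1r+o(\al^2),\qquad
\gamma_0=O(1),\quad\gamma_1=\int y_2^2\,\Pi\,dy+o(1).$$
Hence, up to $o(\al^2)$, it can be made any affine function $l_0+l_1r$ with
$l_0,l_1=O(\al^2\la^\delta)$.

By \eqref{sizes} and multilinearity, the $\beta_i$ change $v^{(2)}+v^{(3)}$ by
only $o(\al^2)$ in $\|\cdot\|_*$. By Taylor's formula in $(r,X)$, the sum
$v^{(2)}+v^{(3)}$ is also such an affine function of $r$, up to $o(\al^2)$.

Let $\nu_0=O(\al^2)$ be the value of $(1+\p_2^2)v^{(2)}$ at $t=0$, $x=0$ when
$\beta_0=\beta_1=0$. Since $\al\nu_0\la^2=O(\al^2\la^\delta)$, we can choose the
$\beta_i$ so that
\begin{equation}\label{tune}
\bar v=\nu_0-\al(X-\nu_0t)+o(\al^2).
\end{equation}
Next, $(1+\p_2^2)v^{(1)}=O(a/\la)$. By \eqref{div},
$(1+\p_2^2)v^{(3)}=O(\la^2\|F_3\|_*)$. Both are $o(\al^2)$, and therefore
\begin{equation}\label{tune2}
\bar v+\p_2^2\bar v=\nu_0+o(\al^2).
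\end{equation}
We have $\cs=1+\bar v+O(a^2)$. On the curve in (d), \eqref{tune} gives
$$\tfrac d{dt}(X-\nu_0t)=-\al(X-\nu_0t)+o(\al^2),\qquad X(0)=0.$$
So $X=\nu_0t+o(\al)$, and the curve stays in the region considered. On it,
$\bar v=\nu_0+o(\al^2)$, and \eqref{tune2} yields $\p_2^2\bar v=o(\al^2)$.
Moreover $\p_2\bar v=0$ and $\p_1\bar v=-(1+o(1))\al$ there. This proves (d).
\end{proof}

\section{Compression of a short pulse}

{\bf The wave front.} Consider the rays
$$\dot x=\cs\,(\cos\vartheta,\sin\vartheta),\qquad
\dot\vartheta=\p_1\cs\sin\vartheta-\p_2\cs\cos\vartheta,\qquad
x(0)=(0,\eta),\quad\vartheta(0)=0.$$
The ray $\eta=0$ is the curve in (d). Along it the variational system is
$$\dot y_1=(\p_1\cs)y_1,\qquad\dot y_2=\cs y_3,\qquad
\dot y_3=(\p_1\cs)y_3-(\p_2^2\cs)y_2.$$
By (d), the norm $|y_1|+|y_2|+2|y_3|/\al$ grows at the rate $o(\al)$. So the
forward propagator is bounded by $\la^3$. The derivatives of the vector field
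are $\lx1$, and $T\le\la^2$. By continuity and variation of constants, there is
therefore a constant $C_1$, independent of $P$, such that this bound persists
up to a factor $2$ for $|\eta|\le\la^{-C_1}$. Differentiating the system, we see
that all $(t,\eta)$-derivatives of the rays are $\lx1$ there.

For the variation in $\eta$ at $\eta=0$, the ratio $k=y_3/y_2$ solves
$$\dot k=(\p_1\cs)k-\cs k^2-\p_2^2\cs,\qquad k(0)=0.$$
Hence $k=o(\al)$ and $\p x_2/\p\eta=\la^{o(1)}$. It follows that the rays with
$|\eta|\le2\rho$, where $\rho$ is a fixed negative power of $\la$, form a graph
$x_1=\Xi(t,x_2)$. This graph is characteristic:
$$\Xi_t=\cs\jmath,\qquad\jmath=(1+(\p_2\Xi)^2)^{1/2}.$$
On the central ray $\p_2^2\Xi=-k=o(\al)$. Let $\eta(t,x_2)$ be the label of the
ray through $(\Xi(t,x_2),x_2)$. All derivatives of $\Xi$ and $\eta$ are $\lx1$.

Define $\cM(t,\eta)$ by $\p_t\log\cM=-\jmath\,\p_1\cs$ along the rays, with
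$\cM(0,\eta)=1$. Put
$$\varphi=\cM\,(x_1-\Xi),\qquad Z=N\varphi,\qquad\nn=N\cM\jmath.$$
The equations for $\Xi$ and $\cM$ say exactly that
\begin{equation}\label{eik}
\varphi_t^2-\cs^2|\nabla\varphi|^2=O\big(\la^C\cM^2(x_1-\Xi)^2\big).
\end{equation}
We write $f^\circ$ for the restriction of a function $f$ to the front, and put
$$\gamma=\Big(\frac{\varphi_{tt}-\cs^2\Delta\varphi
-4\cs\nabla\cs\cdot\nabla\varphi}{2\cs\jmath\cM}\Big)^\circ,\qquad
\Gamma=\frac{b''(\bar v^\circ)\,\nn}{2\cs^\circ},\qquad
A_0=\exp\int_0^t\gamma\,dt'.$$
On the central ray, $\Xi_{tt}=\cs_t+\cs\,\p_1\cs=o(\al)$ by (c). Hence
$$\gamma=-\p_1\cs+\frac{\cs^2\p_2^2\Xi-\Xi_{tt}}{2\cs}=(1+o(1))\al.$$
We decrease $\rho$ by a further fixed power of $\la$. Then, for
$|\eta|\le2\rho$, the quantities $\p x_2/\p\eta$, $\jmath$, $\cM$, $A_0$ and
$\Gamma$ equal their values at $\eta=0$ up to factors $1+o(1)$. In particular,
$$\cM=\la^{o(1)}e^{\al t},\qquad A_0=\la^{o(1)}e^{\al t},\qquad
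\Gamma=(1+o(1))N\cM.$$

{\bf A class of profiles.} For a weight $m=m(t)$, let $\cS(m)$ be the class of
functions $\Phi(t,\eta,Z)$ that are supported in $|\eta|\le\rho$, $|Z|\le C_0$,
and all of whose derivatives in $(t,\eta,Z)$ are $\lx m$. Here $C_0$ is a fixed
large constant. We also regard $\Phi$ as a function of $(t,x)$. We write $D_t$
for the time derivative at fixed $(\eta,Z)$. Multiplication by $x_1-\Xi$ maps
$\cS(m)$ to $\cS(m/N_t)$. So the chain rule and \eqref{eik} give, for
$\Phi\in\cS(m)$,
\begin{gather}
\Phi_{tt}-\Delta(\cs^2\Phi)+2\cs^\circ\nn\,\p_Z(D_t-\gamma)\Phi\in\cS(m),
\label{key}\\
\Delta\Phi-\nn^2\Phi_{ZZ}\in\cS(mN_t),\qquad
\Phi_t+\p_1(\Xi_t\Phi)\in\cS(m).\label{key2}
\end{gather}
The support of $\Phi$ has width $\lx1/N_t$ in $x_1$, and
$H^1\subset L^2_{x_2}L^\infty_{x_1}$. Hence
\begin{equation}\label{sob}
\|\Phi\|_{H^k}\lx mN_t^{k-\frac12}\quad(k\ge0),\qquad
\|\Phi\|_{H^{-1}}\lx mN_t^{-1}.
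\end{equation}

{\bf The pulse.} Let $\kappa$ be a negative power of $\la$. Its exponent is
independent of $P$ and will be fixed in Section 7. Choose a smooth $f$,
supported in $[-C_0,0]$, such that
\begin{gather*}
\textstyle\int f=0,\qquad|f|\le1,\qquad-C/\kappa\le f'\le\frac12,\qquad
|f^{(k)}|\le C_k\kappa^{-k},\\
f\ge0\ \text{ on }[-1,0],\qquad f=\tfrac14\ \text{ on }[-1,-\kappa].
\end{gather*}
Solve the Burgers equation $W_S+WW_Z=0$ backward from $W(1,Z)=f(Z)$. The
characteristics $Z=Z_1-(1-S)f(Z_1)$ have Jacobian between $\frac12$ and
$C/\kappa$ for $0\le S\le1$. So $W$ is smooth, is supported in $[-C_0,0]$, and
has derivatives $\lx1$. Moreover,
\begin{equation}\label{slope}
\int W\,dZ=0,\qquad|W_Z|\le\frac C{\kappa+1-S}.
\end{equation}
Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-\frac12,\frac12]$. For $0\le t\le T$ put
$$A=\frac{\chi(\eta/\rho)A_0}{\int_0^T\Gamma A_0\,dt'},\qquad
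S=\int_0^t\Gamma A\,dt',\qquad w_0=A\,W(S,Z).$$
Then $S(T,\eta)=\chi(\eta/\rho)$ and $w_0\in\cS(N_t/N_T^2)$. At the final time,
\begin{equation}\label{AT}
A(T,\eta)=\la^{o(1)}\al N_T^{-1}\chi(\eta/\rho).
\end{equation}
Write $\mathcal D(w)=b(\bar v+w)-b(\bar v)$ and
$\cN(w)=w_{tt}-(\Delta+1)\mathcal D(w)$.

\begin{lem}\label{corr}
There is $w_1\in\cS(N_T^{-2})$, supported in $Z\le0$ and vanishing at $t=T$,
such that $w=w_0+w_1$ satisfies $\cN(w)\in\cS(N_T^{-2})$.
\end{lem}

\begin{proof}
Let $m=N_t/N_T^2$. Then $m\le1/N_t$ and $m/N_t=N_T^{-2}$. We have
$\mathcal D(w)=\cs^2w+\frac12b''(\bar v)w^2+O(w^3)$. By \eqref{key} and
\eqref{key2}, every $w\in\cS(m)$ satisfies
\begin{equation}\label{NN}
\cN(w)=-2\cs^\circ\nn\,\p_Z\{(D_t-\gamma)w+\Gamma ww_Z\}+\cN_1(w),
\qquad\cN_1(w)\in\cS(m).
\end{equation}
The linear, quadratic and higher terms of $\cN_1$ have sizes $m$, $N_tm^2$ and
$N_t^2m^3$. So $\cN_1(w)$ changes by an element of $\cS(m/N_t)$ when $w$ does.

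The braces in \eqref{NN} vanish for $w_0$, and so $\cN(w_0)\in\cS(m)$. We have
$\int w_0\,dx_1=0$ and $\mathcal D(w_0)-(\cs^\circ)^2w_0\in\cS(m/N_t)$. Hence
$$\int\cN(w_0)\,dZ=-N\cM\,(\p_2^2+1)\int\mathcal D(w_0)\,dx_1$$
is $\lx m/N_t$, together with its derivatives. Subtracting this integral times
a fixed bump function of $Z$, we can write
$$\cN(w_0)=\p_ZR_1+R_2,\qquad R_1\in\cS(m),\quad R_2\in\cS(m/N_t),$$
where $R_1$ is supported in $Z\le0$. Let $w_1=A_0W_1$, where
$$D_tW_1+(D_tS)\,(WW_1)_Z=\frac{R_1}{2\cs^\circ\nn A_0},\qquad W_1|_{t=T}=0.$$
The right side is in $\cS(N_T^{-2}e^{-\al t})$. We integrate backward along the
characteristics of $W$. Since the weight decreases in $t$, $W_1$ is in the same
class. Thus $w_1\in\cS(N_T^{-2})$.

In \eqref{NN}, the terms of the braces that are linear in $w_1$ cancel
$\p_ZR_1$. The quadratic term contributes an element of
$\cS(N_t^2N_T^{-4})\subset\cS(N_T^{-2})$.
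\end{proof}

Our approximate solution on $[0,T]$ is
$$u^a=\bar u+\Delta^{-1}w^\sharp,\qquad v^a=\bar v+w^\sharp,\qquad
w^\sharp=(1-P_0)w.$$
By \eqref{sob}, at $t=0$ we have
$\|w\|_{H^3}+\|w_t\|_{H^2}\lx N^{7/2}N_T^{-2}=N^{-1/10}$. The $L^1$ norms of $w$
and $w_t$ are smaller still, and $\Delta^{-1}(1-P_0)$ is bounded on $L^1$. We now
\emph{choose $u_0,u_1\in C_c^\infty$ within $N^{-10}$ of the data of $u^a$} in
$(H^5\cap L^1)\times(H^4\cap L^1)$. By (a), these data satisfy $E_1=o(1)$.

\begin{prop}\label{stab}
Suppose that the smooth solution $u$ with these data exists on $[0,T]$. Put
$e=v-v^a$ and $\pi=u_t-u^a_t$. Then, for $0\le k\le3$,
\begin{gather*}
\|e\|_{H^k}+\|\pi\|_{H^{k+1}}\lx N_t^kN_T^{-2}N^{-\frac15},\\
\|e\|_{L^\infty}\lx N_T^{-1}N^{-\frac15},\qquad
\|\p e\|_{L^\infty}\lx N^{-\frac15}.
\end{gather*}
\end{prop}

\begin{proof}
{\bf The residual.} Let $\cR$ be the residual of $u^a$ in \eqref{model}. By
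\eqref{veq},
\begin{align*}
\cR-\bar\cR={}&(1-\Delta)\Delta^{-1}(1-P_0)\{\cN(w)+K(\mathcal D(w)+w_t)\}\\
&+\Delta\{P_0\mathcal D(w)+\mathcal D(w^\sharp)-\mathcal D(w)\}.
\end{align*}
Since $\int W\,dZ=0$, we have $w_0=\p_1\Phi$ with $\Phi\in\cS(N_T^{-2})$. By
\eqref{key2}, each of $w$, $\mathcal D(w)$ and $w_t$ is then a sum of terms
$\p_1^i\Phi'$ with $i\le2$ and $\Phi'\in\cS(N_T^{-2})$. So \eqref{sob} gives, for
$0\le k\le3$,
\begin{equation}\label{neg}
\|(w,\mathcal D(w),w_t)\|_{H^{k-3}}\lx N_T^{-2}N_t^{k-1}.
\end{equation}
In particular, all Sobolev norms of $P_0w$, $P_0w_t$ and $P_0\mathcal D(w)$ are
$\lx N_T^{-2}N_t^{-1}$. We also have $|\p_x^iw|\lx N_t^{i-1}$ for $i\ge1$. It
follows that
$\|\mathcal D(w^\sharp)-\mathcal D(w)\|_{H^{k+1}}\lx N_T^{-2}N_t^{k-1}$. With
Lemma \ref{corr} and (b), we conclude that
\begin{equation}\label{res}
\|\cR\|_{H^{k-1}}\lx N_T^{-2}N_t^{k-1},\qquad0\le k\le3.
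\end{equation}

{\bf The slope of the pulse.} Let $\varsigma(t)=D_tS(t,0)$. Then
$D_tS=(1+o(1))\chi(\eta/\rho)\varsigma$ and $\int_0^T\varsigma\,dt=1$. Also
$1-S\ge\int_t^TD_tS\,dt'$. By \eqref{slope},
$$|\p w^\sharp|\le C(D_tS)|W_Z|+\la^CN^{-1}
\le\frac{C\varsigma(t)}{\kappa+\int_t^T\varsigma\,dt'}+\la^CN^{-1}.$$
Hence
\begin{equation}\label{log}
\int_0^T\|\p w^\sharp\|_{L^\infty}dt\le C\log(1/\kappa),
\end{equation}
with $C$ independent of $P$.

{\bf Energy estimates.} We make the bootstrap assumption
$\|(e,\p e)\|_{L^\infty}\le\la^{-3}$. The error satisfies
$$e_t=\Delta\pi,\qquad(1-\Delta)\pi_t+\Delta(b(v)-b(v^a))+\pi=-\cR.$$
Put $\cE_k^2=\int b'(v)|\nabla^ke|^2dx+\|\nabla^k\pi\|_{H^1}^2$, where
$\nabla^k$ is the full tensor of derivatives. Put also
$\mathcal C_k=\nabla^k(b(v)-b(v^a))-b'(v)\nabla^ke$. Then
$$\tfrac12(\cE_k^2)'\le\tfrac12\int b'(v)_t|\nabla^ke|^2dx
+\|\nabla\mathcal C_k\|\,\|\nabla^{k+1}\pi\|+\|\cR\|_{H^{k-1}}\cE_k.$$
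Put $\Lambda=(1+o(1))\al+C\|\p w^\sharp\|_{L^\infty}$, with an absolute constant
$C$. By (c) and $b''(0)=2$, we have $|b'(v)_t|\le2\Lambda$ and
$|\nabla b'(v)|\le2\Lambda$.

For $k=0$ we have $\|\nabla\mathcal C_0\|\le C\la^{-3}(1+\Lambda)\|e\|$. For
$1\le k\le3$, Leibniz's rule shows that $\nabla\mathcal C_k$ contains $k$ terms
of the form $b''(v)\nabla v^a\otimes\nabla^ke$. It also contains terms
$O(|\nabla e||\nabla^ke|)$ and, if $k=3$, terms $O(|\nabla^2e|^2)$. By the
Gagliardo--Nirenberg inequality these have norms at most
$C\la^{-3}\|\nabla^ke\|$. Each remaining term is $\nabla^je$, with $j<k$, times a
factor that is $\lx N_t^{k-j}$.

Finally, $2\|\nabla^ke\|\|\nabla^{k+1}\pi\|\le(1+o(1))\cE_k^2$. Using
\eqref{res}, we arrive at
$$\cE_k'\le(k+1)\Lambda\,\cE_k+\la^C\sum_{j<k}N_t^{k-j}\cE_j
+\la^CN_T^{-2}N_t^{k-1},$$
after adjusting the $o(1)$ and the constant in $\Lambda$. By \eqref{log}, the
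Gronwall factor from $t'$ to $t$ is $\lx e^{(k+1)\al(t-t')}$. Induction on $k$
gives
$$\cE_k\lx N_T^{-2}N^{-1}e^{\al t}N_t^k\le N_T^{-2}N^{-\frac15}N_t^k.$$
The $L^\infty$ bounds follow from $\|e\|_{L^\infty}\le C\cE_0^{2/3}\cE_3^{1/3}$
and $\|\p e\|_{L^\infty}\le C\cE_0^{1/3}\cE_3^{2/3}$. For large $P$ they improve
the bootstrap assumption.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Suppose that the smooth solution with the data chosen above exists on
$[0,T+1]$. We shall derive a contradiction. No bound on the size of $v$ is
assumed after time $T$.

Put $p=u_t$ and $z=K(b(v)+p)$. The equation becomes
\begin{equation}\label{locsys}
v_{tt}-\Delta b(v)=b(v)+p-z,\qquad p_t=b(v)-z.
\end{equation}
The corresponding functions $\bar v,\bar p,\bar z$ solve the same system up to
errors $O(N^{-10})$ in $H^3$. The point of \eqref{locsys} is that its only
nonlocal term, $z$, is two derivatives smoother than $v$. Put
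$$d=v-\bar v,\qquad Q=b(v)-b(\bar v)-\cs^2d.$$
By [B], we have $c\min\{d^2,|d|\}\le Q\le Cd^2$.

\begin{lem}\label{rel}
On $[T,T+1]$ we have
$$\|d\|+\|d_t\|_{H^{-1}}+\|p-\bar p\|_{H^1}+\|z-\bar z\|_{H^2}\le CN_T^{-3/2},$$
with $C$ independent of $\kappa$.
\end{lem}

\begin{proof}
By \eqref{AT}, $\|w(T)\|\le N_T^{-3/2}$. By \eqref{key2} and \eqref{sob},
$\|w_t(T)\|_{H^{-1}}\le CN_T^{-3/2}$. With Proposition \ref{stab}, this gives the
bound at $t=T$. The relative energy
$$\mathcal H=\int\!\!\int_{\bar v}^v(b(y)-b(\bar v))\,dy\,dx
+\tfrac12\|p-\bar p\|_{H^1}^2$$
is equivalent to $\|d\|^2+\|p-\bar p\|_{H^1}^2$, and
$$\mathcal H'=\int\bar v_tQ\,dx-\|p-\bar p\|^2-(\bar\cR,p-\bar p)_{L^2}.$$
Gronwall's inequality applies. The other two norms are controlled because
$d_t=\Delta(p-\bar p)$ and $b$ is Lipschitz.
\end{proof}

The next lemma replaces the finite speed of propagation.

\begin{lem}\label{ahead}
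There is $t_0=\la^{-C_2}$, with $C_2$ independent of $P$ and $\kappa$, such that
$|d|\lx N_T^{-1}N^{-1/10}$ when $T\le t\le T+t_0$, $|\eta|\le\rho/8$ and
$\kappa\le Z\le2\kappa$.
\end{lem}

\begin{proof}
Regard $z$ as a given smooth source. Let $(\tilde v,\tilde p)$ solve the local
system \eqref{locsys} with this source and with the data
$$(\tilde v,\tilde v_t,\tilde p)=(v-w,\ v_t-w_t,\ p)\qquad\text{at }t=T.$$
Put $\tilde e=\tilde v-\bar v$ and, for $k=1,2,3$,
$$\mathcal F_k=\|\tilde e\|_{H^k}+\|\tilde e_t\|_{H^{k-1}}
+\|\tilde p-\bar p\|_{H^{k-1}}.$$
Proposition \ref{stab} and \eqref{neg} give
$\mathcal F_k(T)\lx N_T^{k-2}N^{-1/5}$. Up to the residual of $\bar u$, we have
$$\tilde e_{tt}-{\rm div}(b'(\tilde v)\nabla\tilde e)
={\rm div}\big((b'(\tilde v)-\cs^2)\nabla\bar v\big)+b(\tilde v)-b(\bar v)
+\tilde p-\bar p-(z-\bar z).$$
As long as $\|(\tilde e,\p\tilde e)\|_{L^\infty}\le1$, the standard energy and
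Moser estimates give
$$\mathcal F_k(t)\le C\mathcal F_k(T)
+\la^{C'}\int_T^t\big(\mathcal F_k+\|z-\bar z\|_{H^2}+N^{-10}\big)dt'.$$
The exponent $C'$ depends only on the bounds in (c). Take
$t_0\le\min\{\la^{-C'},\rho/\la\}$. Lemma \ref{rel} then yields
$\mathcal F_k\lx N_T^{k-2}N^{-1/5}$. Interpolating to $H^{1+1/18}$ and
$H^{2+1/18}$, and using $N_T^{1/18}=N^{1/10}$, we get
$$\|\tilde e\|_{L^\infty}\lx N_T^{-1}N^{-\frac1{10}},\qquad
\|\p\tilde e\|_{L^\infty}\lx N^{-\frac1{10}}.$$
So $\tilde v$ exists and is smooth on $[T,T+t_0]$.

The differences $y=v-\tilde v$ and $\varpi=p-\tilde p$ satisfy
$$|y_{tt}-b'(\tilde v)\Delta y|+|\varpi_t|\le C_*(|y|+|\nabla y|+|\varpi|).$$
Here $C_*$ is finite because both solutions are smooth. Let $(t^*,x^*)$ be a
point as in the statement, and put $\epsilon'=N_T^{-1}N^{-1/20}$. Consider the
region
$$T\le t\le t^*,\qquad|x-x^*|\le2(t^*-t),\qquad
x_1\ge\Xi(t,x_2)+\epsilon'(t-T).$$
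It contains $(t^*,x^*)$, since $\epsilon'$ is much smaller than $\kappa/\nn$. The
last boundary moves with normal speed $\cs^\circ+\epsilon'/\jmath$. On that
boundary $\sqrt{b'(\tilde v)}\le\cs^\circ+\epsilon'/2$, by (c) and the bound on
$\tilde e$. So the lateral boundary is spacelike for $\tilde v$.

On the base of the region $y$, $y_t$ and $\varpi$ vanish, because $w$ is
supported in $Z\le0$. The local energy inequality gives $y=0$ in the region.
Thus $d=\tilde e$ at $(t^*,x^*)$.
\end{proof}

{\bf The test function.} Let $\Psi$ be smooth and supported in $[-3,2]$, with
$\Psi''$ positive and nondecreasing on $(-3,1]$. Then $0\le\Psi'\le4\Psi''$ on
$(-\infty,1]$.

The identity \eqref{key} also holds for the operator $\p_t^2-\cs^2\Delta$, with
$\gamma$ replaced by a coefficient $\gamma^*\lx1$ that does not depend on
$\kappa$. Let $D_tA^*=\gamma^*A^*$ and $A^*(T,\eta)=1$. We increase $C_2$ so that
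$\frac12\le A^*\le2$ on $[T,T+t_0]$. Now we fix
$$\kappa=t_0^2\rho^4\la^{-12},\qquad\ell=\kappa/\nn(T,0),\qquad
\psi=\chi(8\eta/\rho)A^*\Psi(Z/\kappa).$$
Then $\ell=\la^{o(1)}\kappa/N_T$, and both $\psi$ and $\psi_{tt}-\cs^2\Delta\psi$
belong to $\cS(1)$. Define
$$I(t)=\int(d_t\psi-d\psi_t)\,dx,\qquad
\mathcal Q(t)=\int_{Z\le\kappa}Q\,\chi(8\eta/\rho)\Psi''(Z/\kappa)\,dx.$$
We call a quantity \emph{negligible} if it is $\lx N_T^{-1}N^{-1/10}$. Since
$\|\p\psi\|+\|\psi\|\le C\ell^{-1/2}$, Lemma \ref{rel} gives
\begin{equation}\label{up}
|I(t)|\le CN_T^{-3/2}\ell^{-1/2}.
\end{equation}

At $t=T$, Proposition \ref{stab} allows us to replace $d$ by $w$ in $I$, up to a
negligible error. On the support of $\psi$ we have $w=Af(Z)$. So \eqref{key2}
and an integration by parts give, up to a negligible error,
$$I(T)=2\int\Xi_t\,w\,\p_1\psi\,dx
=2\int\Xi_t\,\chi(8\eta/\rho)A\,dx_2\int f(\kappa\zeta)\Psi'(\zeta)\,d\zeta.$$
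The last integral is at least $\Psi(-1)/4$. By \eqref{AT} and
$\p x_2/\p\eta=\la^{o(1)}$, we get
\begin{equation}\label{I0}
I(T)\ge2I_0,\qquad I_0:=\la^{-2}\rho N_T^{-1}.
\end{equation}

By \eqref{locsys} and Lemma \ref{rel}, we have $d_{tt}-\Delta(\cs^2d+Q)=F$ with
$\|F\|\le CN_T^{-3/2}$. Hence
$$I'=\int Q\Delta\psi\,dx-\int d\,(\psi_{tt}-\cs^2\Delta\psi)\,dx+\int F\psi\,dx.$$
The last two integrals are $\lx N_T^{-2}$. In the first we use \eqref{key2} for
$\Delta\psi$. The remainder contributes $\lx N_T\int Q\,dx\lx N_T^{-2}$. The
region $\kappa\le Z\le2\kappa$, where $\Psi''$ changes sign, contributes a
negligible amount by Lemma \ref{ahead}. Therefore
$$I'\ge c\ell^{-2}\mathcal Q-(\text{negligible}).$$
Together with \eqref{up} and \eqref{I0}, this shows that
\begin{equation}\label{Q}
I\ge I_0\ \text{ on }[T,T+t_0],\qquad
\ell^{-1}\!\int_T^{T+t_0}\!\mathcal Q\,dt\le CN_T^{-3/2}\ell^{1/2}
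\le\la\kappa^{1/2}N_T^{-2}.
\end{equation}

On the other hand, $I=\frac d{dt}\int d\psi\,dx-2\int d\psi_t\,dx$, and
$\int d\psi\,dx$ is negligible. We integrate in time and use \eqref{key2}, Lemma
\ref{ahead} and $\Psi'\le4\Psi''$. This gives
$$t_0I_0\le C\ell^{-1}\int_T^{T+t_0}\!\!\int_{Z\le\kappa}
|d|\,\chi(8\eta/\rho)\Psi''(Z/\kappa)\,dx\,dt+(\text{negligible}).$$
We have $|d|\le C(Q^{1/2}+Q)$, and the weight in this integral has total mass at
most $Ct_0\ell$. By the Cauchy--Schwarz inequality and \eqref{Q},
$$t_0\la^{-2}\rho N_T^{-1}\le C(t_0\la\kappa^{1/2})^{1/2}N_T^{-1}
+(\text{negligible})=Ct_0\la^{-5/2}\rho N_T^{-1}+(\text{negligible}).$$
The exponents of $\rho$, $t_0$ and $\kappa$, and all those hidden in $\lx$, are
independent of $P$. So this inequality is false once $P$, and then $\la$, are
large enough.

Thus the life span is at most $T+1$, while $E_1\to0$ as $\la\to\infty$. The
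divergence of the integral in Theorem \ref{T2} follows from Proposition
\ref{loc}. This completes the proof.\qed

\end{document}
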